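\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\dlog}{dlog}

\title{On the cohomological dimension of $C_r$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Serre asked whether a $C_r$ field has cohomological dimension at most $r$.
For $r\ge 3$, Krashen and Matzri bounded its cohomological $p$-dimension by
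$\lceil (r-2)\log_2 p\rceil+1$. We lower this to $(1+o(1))(r-2)\ln p$ as
$p\to\infty$, uniformly in $r$, and we lower the slope in $r$ for every odd
prime. The proof produces diagonal forms of degree $p$ in $e^{(1-o(1))k}$
variables that split a symbol of length $k$. We also show that a diagonal form
with monomial coefficients that splits the generic symbol has fewer than $4^k$
variables. Serre's question itself remains open.
\end{abstract}

\maketitle

A field $F$ is $C_r$ if every form of degree $d$ over $F$ in more than $d^r$
variables has a nontrivial zero. Serre asked in \cite[II.4.5]{Serre} whether
such a field satisfies $\cd_p F\le r$ for every prime $p$. The answer is yes
for $r\le 2$ by the work of Merkurjev and Suslin, and for $p=2$ by the Milnor
conjecture. Krashen and Matzri \cite[Th.~1.15]{KM} settled the case $p=3$,
$r\le 4$, and proved for all $r\ge 3$ that
\begin{equation}\label{KM.bound}
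\cd_p F\le \lceil (r-2)\log_2 p\rceil+1 .
\end{equation}
We know of no better general bound in the literature; see \cite{GK} for a
recent discussion of the question. The proof of \eqref{KM.bound} attaches to a
symbol in Milnor $K$-theory mod $p$ a form of degree $p$ whose zeros split the
symbol. As for Pfister forms, the number of variables doubles with each new
slot.

We show here that, for large $p$, the number of variables can be multiplied by
almost $e=2.718\ldots$ per slot. Our main result, Theorem \ref{main}, says:
\emph{for each $\eps>0$ there is a $p_0$ such that
\[
\cd_p F\le (1+\eps)(r-2)\ln p
\]
for every prime $p\ge p_0$, every $r\ge 3$, and every $C_r$ field $F$.}
Theorem \ref{allp} gives a smaller, explicit gain for every odd prime. These
results fall short of answering Serre's question, since the bounds still depend
on $p$. Theorem \ref{limit} shows that this dependence cannot be removed by a
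better choice of the diagonal forms used in the proof. Table
\ref{slopes.table} compares the constants.

\begin{table}[hbt]
\begin{tabular}{l|c|c}
&primes&coefficient of $(r-2)\ln p$\\ \hline
Krashen--Matzri&all&$1/\ln 2\approx 1.443$\\
Theorem \ref{allp}&odd&$3/\ln 9\approx 1.365$\\
Theorem \ref{main}&$p\to\infty$&$1+o(1)$\\ \hline
lower limit for the method (\S\ref{limit.sec})&odd&$1/\ln 4\approx 0.721$
\end{tabular}
\medskip
\caption{Bounds for the cohomological $p$-dimension of a $C_r$ field}
\label{slopes.table}
\end{table}

\section{Generalities}

Throughout, $p$ is an odd prime. We write $k_*(E)$ for the graded ring
$K^M_*(E)/p$. As $-1$ is a $p$-th power, $\{y,y\}=\{y,-1\}=0$ in $k_2(E)$ for
all $y\in E^\times$. A form over $E$ \emph{splits} a class in $k_*(E)$ if the
class vanishes over every extension of $E$ over which the form has a nontrivial
zero.

\subsection{$p$-special fields {\cite[\S101.B]{EKM}}, \cite{Serre}}
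\label{special.ssec}
A field of characteristic $p$ has $\cd_p\le 1$, so such fields need not concern
us. In this article, a \emph{$p$-special} field is a field of characteristic
different from $p$ all of whose finite extensions have $p$-power degree. Such a
field contains the $p$-th roots of unity, and its finite extensions are again
$p$-special.

Let $F$ have characteristic different from $p$, and let $E$ be the perfect
closure of the fixed field of a Sylow pro-$p$ subgroup of its absolute Galois
group. Then $E$ is $p$-special; it is called a \emph{$p$-special closure} of
$F$. The map $k_*(F)\to k_*(E)$ is injective by a transfer argument. One has
$\cd_pF=\cd_pE$, and $\cd_pE\le n$ if and only if $H^{n+1}(E,\Z/p\Z)=0$
\cite[I.3.3, I.4.1]{Serre}. The norm residue theorem \cite{Voe} identifies this
group with $k_{n+1}(E)$. Finally, algebraic extensions of $C_r$ fields are
$C_r$ \cite[II.4.5]{Serre}, so $E$ is $C_r$ whenever $F$ is.

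We use the following well-known property of $p$-special fields, see
\cite[Ch.~4]{Pfister}.

\begin{lem}\label{bezout}
Over a $p$-special field, $s$ forms of degrees prime to $p$ in more than $s$
variables have a nontrivial common zero.
\end{lem}

\begin{proof}
We may assume that there are $s+1$ variables. The localized top Chern class
\cite[\S14.1]{Fulton} of the section defined by the forms is a zero-cycle class
on their common zero locus in $\PP^s$. Its degree is the product of the degrees
of the forms. So the locus has a closed point of degree prime to $p$, and this
point is rational.
\end{proof}

\subsection{Residues on the line {\cite[\S\S7.1, 7.2]{GS}}}\label{res.ssec}
Let $L\supseteq E$ carry a discrete valuation $v$ that is trivial on $E$, with
residue field $\kappa$. There is a residue map
$\partial\colon k_*(L)\to k_{*-1}(\kappa)$, which factors through the
completion of $L$, such that
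\[
\partial\bigl(a\cdot\{u_1,\dots,u_s,g\}\bigr)
=\pm\, v(g)\, a\cdot\{\bar u_1,\dots,\bar u_s\}
\]
for homogeneous $a\in k_*(E)$, units $u_j$, and $g\in L^\times$. A choice of
uniformizer gives a specialization map $k_*(L)\to k_*(\kappa)$, which sends
$a\cdot\{u_1,\dots,u_s\}$ to $a\cdot\{\bar u_1,\dots,\bar u_s\}$.

Milnor's exact sequence and Weil reciprocity give the following for
$\xi\in k_*(E(t))$.
\begin{enumerate}
\item[(R1)] If all residues of $\xi$ at closed points of $\PP^1_E$ vanish, then
$\xi$ comes from $k_*(E)$. If moreover $\xi$ vanishes in the completion at a
rational point, then $\xi=0$.
\item[(R2)] If the residues of $\xi$ vanish at all closed points of $\PP^1_E$
other than one rational point, then the residue at that point vanishes too.
\end{enumerate}

\subsection{Affine families}\label{aff.ssec}
Let $J$ be a nonempty subset of $\F_p^k$. A function from $J$ to an
$\F_p$-vector space is \emph{affine} if it is the restriction of an affine map.
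Equivalently, it respects every relation $\sum_{i\in J} n_i\, i=0$ with
$n_i\in\F_p$ and $\sum n_i=0$.

Fix a field $E$ and a homogeneous class $a\in k_*(E)$. For an extension $L$ of
$E$, put
\[
V(L):=L^\times/\{y\in L^\times : a\cdot\{y\}=0\text{ in }k_*(L)\}.
\]
This is an $\F_p$-vector space, and $a\cdot\{y_1,\dots,y_s\}$ is an alternating
multilinear function of the classes of the $y_j$ in $V(L)$. A family
$w=(w_i)_{i\in J}$ in $L^\times$ is \emph{$a$-affine} if the induced function
$J\to V(L)$ is affine.

Choose $i_0,\dots,i_s\in J$ forming an affine basis of the affine span of $J$.
For an $a$-affine family $w$ we set
\[
f(w):=\sum_{i\in J}w_i,\qquad
\sigma(w):=a\cdot\Bigl\{\frac{w_{i_1}}{w_{i_0}},\dots,
\frac{w_{i_s}}{w_{i_0}}\Bigr\},\qquad
\tau(w):=\sigma(w)\cdot\Bigl\{\frac{f(w)}{w_{i_0}}\Bigr\},
\]
the last only when $f(w)\ne0$. Because the product is alternating,
$\sigma(w)\cdot\{w_i/w_{i_0}\}=0$ for every $i\in J$, and a change of affine
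basis multiplies $\sigma(w)$ and $\tau(w)$ by a determinant in $\F_p^\times$.
Their vanishing is therefore independent of the basis.

Multiplying all the $w_i$ by one element of $L^\times$ gives an $a$-affine
family with the same $\sigma$ and $\tau$. If $L$ is valued as in
\S\ref{res.ssec} and all the $w_i$ are units, then the reduced family $\bar w$
is $a$-affine over $\kappa$: apply the specialization map to the relations
$a\cdot\{\prod w_i^{n_i}\}=0$.

\begin{defn}
The set $J$ is \emph{neutral} if, for every $p$-special field $E$, every
homogeneous $a\in k_*(E)$, and every $a$-affine family $w=(w_i)_{i\in J}$ in
$E^\times$, the following hold:
\begin{enumerate}
\item[(S)] if $f(w)=0$, then $\sigma(w)=0$;
\item[(N)] if $f(w)\ne0$, then $\tau(w)=0$.
\end{enumerate}
\end{defn}

These conditions are modelled on the splitting and neutralizing forms of
\cite[Def.~1.2]{KM}. A set with one element is neutral, as (S) is vacuous and
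$\tau(w)=a\cdot\{1\}$. For two elements, (N) is the Steinberg relation.

\section{Reciprocity on tangent lines}

In this section we give a combinatorial condition that implies neutrality.

\begin{defn}
A \emph{Fano system} on $J\subseteq\F_p^k$ is a nonempty list of nonconstant
functions $\ell_1,\dots,\ell_q\colon J\to\Z_{\ge0}$ such that
\begin{enumerate}
\item each $\ell_\alpha$ is affine modulo $p$, and
\item $\ell_1+\dots+\ell_q$ is a constant $m$, with $m<q$ and $m<p$.
\end{enumerate}
A nonempty set $I\subseteq\F_p^k$ is \emph{admissible} if every subset of $I$
with at least two elements has a Fano system.
\end{defn}

Note that $m\ge1$, because the $\ell_\alpha$ are nonconstant. The name refers
to the hypersurface $\sum_i w_i\prod_\alpha X_\alpha^{\ell_\alpha(i)}=0$, which
has degree $m$ in $\PP^{q-1}$. We will use a line having contact of order at
least $m$ with it at a given point, as Ro\u{\i}tman did in his study of
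zero-cycles \cite{Roitman}. The next lemma deals with the points where this
line leaves the torus.

\begin{lem}\label{local}
Suppose that every nonempty proper subset of $J$ is neutral. Let $E$ be
$p$-special, let $a\in k_*(E)$ be homogeneous, and let $w=(w_i)_{i\in J}$ be an
$a$-affine family over $L=E(\!(\pi)\!)$. If the $w_i$ do not all have the same
valuation, then {\rm(S)} and {\rm(N)} hold for $w$.
\end{lem}

\begin{proof}
Scale $w$ so that the least valuation is $0$. Let $J'$ be the set of $i$ such
that $w_i$ is a unit; it is a nonempty proper subset of $J$. Write $w'$ for the
restriction of $w$ to $J'$ and $\bar w'$ for its reduction, an $a$-affine
family over $E$. The element $f(w)$ is integral and reduces to $f(\bar w')$.
Choose an affine basis for $J$ that extends one for $J'$, so that $\sigma(w)$
is a multiple of $\sigma(w')$. By Hensel's lemma, each unit of $L$ is its
reduction times a $p$-th power. Hence $\sigma(w')=\sigma(\bar w')_L$.

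If $f(\bar w')=0$, then $\sigma(\bar w')=0$ by (S) for $J'$. So $\sigma(w)=0$,
which gives both claims. Otherwise $f(w)$ is a unit, and $\tau(w)$ is a
multiple of $\sigma(w')\cdot\{f(w)/w_{i_0}\}=\tau(\bar w')_L$. This class is
zero by (N) for $J'$.
\end{proof}

\begin{prop}\label{neutral}
Every admissible set is neutral.
\end{prop}

\begin{proof}
Let $J$ be admissible. By induction on $|J|$, we may assume that $|J|\ge2$ and
that all nonempty proper subsets of $J$ are neutral. Choose a Fano system
$\ell_1,\dots,\ell_q$ on $J$ with $q$ minimal, and let $m$ be its sum. Then
\begin{equation}\label{minimal}
\sum_{\alpha\in B}\ell_\alpha\ \text{ is nonconstant whenever }
\emptyset\ne B\subsetneq\{1,\dots,q\}.
\end{equation}
Indeed, if this sum were a constant $m'$, then $m'<|B|$ or $m-m'<q-|B|$, and
$B$ or its complement would index a shorter Fano system.

Let $E$ be $p$-special and let $w$ be an $a$-affine family over $E$. Given a
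nonzero vector $\lambda\in E^q$ with $\lambda_q=0$, put
\[
w_i(t):=w_i\prod_{\alpha=1}^q(1+\lambda_\alpha t)^{\ell_\alpha(i)},
\qquad g(t):=f(w(t))\in E[t].
\]
The family $w(t)$ is $a$-affine over $E(t)$, because the $\ell_\alpha$ are
affine modulo $p$. It satisfies $w(0)=w$.

We call \emph{boundary points} of $\PP^1_E$ the point $\infty$ and the points
$-1/\mu$, where $\mu$ is a nonzero coordinate of $\lambda$. They are rational.
The valuation of $w_i(t)$ is $-\sum_{\lambda_\alpha\ne0}\ell_\alpha(i)$ at
$\infty$ and $\sum_{\lambda_\alpha=\mu}\ell_\alpha(i)$ at $-1/\mu$. By
\eqref{minimal}, neither is constant in $i$. So Lemma \ref{local} shows that,
in the completion at each boundary point, $\sigma(w(t))$ vanishes if $g=0$ and
$\tau(w(t))$ vanishes if $g\ne0$.

At any other closed point $P$, all the $w_i(t)$ are units. There
$\sigma(w(t))$ has residue zero and, if $g\neq0$,
\begin{equation}\label{residue}
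\partial_P\,\tau(w(t))=\pm\, v_P(g)\,\sigma(w(P))\quad\text{in }k_*(E(P)).
\end{equation}

We first prove (S), so suppose that $f(w)=0$. The polynomial $g$ has degree at
most $m$ and no constant term. Its coefficient of $t^j$ is a form of degree $j$
in $\lambda_1,\dots,\lambda_{q-1}$. As $m-1<q-1$ and $m<p$, Lemma \ref{bezout}
provides a nonzero $\lambda$ that annihilates the coefficients of
$t,\dots,t^{m-1}$. For this $\lambda$ we have $g=\gamma t^m$ with
$\gamma\in E$.

If $\gamma=0$, then $\sigma(w(t))$ has no nonzero residues and vanishes in the
completion at $\infty$. It is zero by (R1), and specializing at $t=0$ gives
$\sigma(w)=0$. If $\gamma\ne0$, then the residues of $\tau(w(t))$ vanish away
from $t=0$, and the residue at $t=0$ is $\pm m\,\sigma(w)$. Hence
$m\,\sigma(w)=0$ by (R2), and $\sigma(w)=0$ since $0<m<p$. This proves (S) over
every $p$-special field.

Now suppose that $f(w)\ne0$, and take any nonzero $\lambda$ with $\lambda_q=0$.
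Then $g\ne0$. If $P$ is not a boundary point and $v_P(g)\ne0$, then
$f(w(P))=0$, so $\sigma(w(P))=0$ by (S) over the $p$-special field $E(P)$. By
\eqref{residue}, all residues of $\tau(w(t))$ vanish. This class also vanishes
in the completion at $\infty$, so it is zero by (R1). Specializing at $t=0$
gives $\tau(w)=0$.
\end{proof}

For $c=(c_1,\dots,c_k)$ and $i\in\Z^k$, we write $c^i$ for the monomial with
exponent vector $i$. For $i\in\F_p^k$ we use its lift to $\{0,\dots,p-1\}^k$.

\begin{cor}\label{split}
Let $I\subseteq\F_p^k$ be admissible, let $E$ be a field of characteristic
different from $p$, let $a\in k_*(E)$ be homogeneous, and let
$c\in(E^\times)^k$. Suppose that $\sum_{i\in I}c^iy_i=0$, where the $y_i\in E$
are not all zero and $a\cdot\{y_i\}=0$ whenever $y_i\ne0$. Then
$a\cdot\{c_1,\dots,c_k\}=0$.

In particular, the diagonal form $\sum_{i\in I}c^iz_i^p$ splits
$\{c_1,\dots,c_k\}$.
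\end{cor}

\begin{proof}
We may replace $E$ by a $p$-special closure. The set $J=\{i:y_i\ne0\}$ is
admissible, and the family $w_i=c^iy_i$ indexed by $J$ is $a$-affine. By
Proposition \ref{neutral},
\[
0=\sigma(w)=a\cdot\{c^{\,i_1-i_0},\dots,c^{\,i_s-i_0}\}.
\]
Extend $i_1-i_0,\dots,i_s-i_0$ to a basis of $\F_p^k$, and multiply by the
symbol formed from the remaining monomials. The result is
$a\cdot\{c_1,\dots,c_k\}$ times a nonzero determinant. For the last claim, take
$a=1$.
\end{proof}

\section{Construction of admissible sets}

Suppose that an affine function $J\to\F_p$ takes exactly two values. After an
affine change these values are $0$ and $1$. Lifting them to $\Z$ gives a
function $\ell$ such that $(\ell,1-\ell)$ is a Fano system on $J$.

In particular, $\{0,1\}\subset\F_p$ is admissible. A product of two admissible
sets is admissible: a subset with at least two elements has a projection with
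at least two elements, and a Fano system can be pulled back from it. So the
cube $\{0,1\}^k$ is admissible. For the cube, Corollary \ref{split} recovers
the splitting forms of \cite[Prop.~1.9]{KM}.

\subsection{Nine points in dimension three}
Elsholtz \cite{Elsholtz} improved on the cube in the
Erd\H{o}s--Ginzburg--Ziv problem by a configuration of nine points in
dimension three. A configuration of the same size works here.

\begin{eg}\label{nine}
For $(x,y)\in\{0,1,2\}^2$, let $n_\alpha$ be the number of occurrences of
$\alpha$ in $(x,y)$. The nine points $(n_0,n_1,x-y)\in\F_p^3$ are distinct, and
we claim that they form an admissible set. Let $J$ be a subset with at least
two elements. If none of $n_0$, $n_1$, $n_2=2-n_0-n_1$ is constant on $J$, they
form a Fano system. Otherwise, write $\{0,1,2\}=\{\alpha,\beta,\gamma\}$ with
$n_\gamma$ constant on $J$. It suffices to find a two-valued affine function.

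If $n_\gamma=0$, the affine functions $n_\alpha\pm(x-y)/(\alpha-\beta)$ are
twice the indicator functions of $x=\alpha$ and of $y=\alpha$, and one of them
is nonconstant. If $n_\gamma\ge1$, then $n_\alpha$ has values in $\{0,1\}$.
Either it is nonconstant, or $J$ consists of the two orderings of one pair, and
these are separated by $x-y$.
\end{eg}

\subsection{Sums of codes}
For large $p$ we superpose several words in an alphabet of $q$ letters and
record how often each letter occurs in each position. Letters that are missing
from a position constrain the words, which are then determined one after the
other, as in successive decoding.

A \emph{$j$-box} in $\{1,\dots,q\}^n$ is a product $A_1\times\dots\times A_n$
with all $|A_s|\le j$. The following is the usual random construction of
list-recoverable codes, a notion due to Guruswami and Indyk \cite{GI}.

\begin{lem}\label{codes}
Let $1\le j\le q$, $n\ge1$, and $D\ge2$ be integers. There is a set
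$W_j\subseteq\{1,\dots,q\}^n$ that meets every $j$-box in at most $D$ words and
satisfies
\[
|W_j|\ge\frac1{2D}\Bigl(\frac qj\Bigr)^n2^{-qn/D}.
\]
\end{lem}

\begin{proof}
Put $\rho=(q/j)^n2^{-qn/D}$. If $\rho<1$, a single word will do. Otherwise,
draw $M=\lfloor\rho\rfloor$ words uniformly and independently. A given $j$-box
receives at least $D$ of the draws with probability at most
\[
\binom MD(j/q)^{nD}\le 2^{-qn}/D!.
\]
There are at most $2^{qn}$ boxes, so for some outcome each $j$-box receives
fewer than $D$ draws. In particular, each word is drawn fewer than $D$ times,
and the set of words drawn has at least $M/D\ge\rho/(2D)$ elements.
\end{proof}

\begin{prop}\label{sums}
Let $2\le q\le p$, $n\ge1$, and $D\ge2$ be integers, and put
\[
h=\lceil n\log_pq\rceil,\qquad k=(q-1)\bigl(n+(D-1)h\bigr).
\]
There is an admissible set $I\subseteq\F_p^k$ with
\[
|I|\ge(2D)^{-q}\Bigl(\frac{q^q}{q!}\Bigr)^n2^{-q^2n/D}.
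\]
\end{prop}

\begin{proof}
Choose an injection $\iota\colon\{1,\dots,q\}^n\to\F_{p^h}$, and put
\[
\nu(x):=\bigl(\iota(x),\iota(x)^2,\dots,\iota(x)^{D-1}\bigr)
\in\F_{p^h}^{D-1}\cong\F_p^{(D-1)h}.
\]
By the Vandermonde determinant, the images under $\nu$ of at most $D$ distinct
words are affinely independent over $\F_{p^h}$, hence over $\F_p$.

Take $W_1,\dots,W_{q-1}$ as in Lemma \ref{codes}. For
$x=(x_1,\dots,x_{q-1})\in W_1\times\dots\times W_{q-1}$, let
$N^{j}_{s,\alpha}(x)$ be the number of words among $x_1,\dots,x_j$ that have
the letter $\alpha$ in position $s$. Define $I$ to be the image of the map
\[
x\longmapsto\Bigl(\bigl(N^{q-1}_{s,\alpha}(x)\bigr)_{1\le s\le n,\;
1\le\alpha\le q-1},\ \nu(x_1),\dots,\nu(x_{q-1})\Bigr)\in\F_p^k .
\]
This map is injective because $\nu$ is, and we use it to identify $I$ with
$W_1\times\dots\times W_{q-1}$. The bound on $|I|$ follows from
$\prod_{j=1}^{q-1}(q/j)=q^q/q!$. As $\sum_{\alpha=1}^qN^{q-1}_{s,\alpha}=q-1$,
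the function $N^{q-1}_{s,\alpha}$ is affine modulo $p$ on $I$ also for
$\alpha=q$.

Let $J\subseteq I$ have at least two elements, and let $j$ be the largest index
such that $x_j$ is not constant on $J$. On $J$, each $N^j_{s,\alpha}$ differs
from $N^{q-1}_{s,\alpha}$ by a constant, so it is affine modulo $p$. Moreover
$\sum_\alpha N^j_{s,\alpha}=j<p$. Let $A_s$ be the set of letters $\alpha$ such
that $N^j_{s,\alpha}$ is not identically zero on $J$.

Suppose first that $|A_s|>j$ for some $s$. Among the functions
$N^j_{s,\alpha}$ with $\alpha\in A_s$, let $b$ be the number that are constant
on $J$. Each of these is at least $1$, so $b\le j$. The other $|A_s|-b$
functions are nonconstant, and their sum is a constant that is at most
$j-b<|A_s|-b$. They form a Fano system.

Suppose now that $|A_s|\le j$ for all $s$. The values of $x_j$ on $J$ lie in
the $j$-box $A_1\times\dots\times A_n$, so there are at most $D$ of them, and
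there are at least two. Their images under $\nu$ are affinely independent.
Hence some affine function of $\nu(x_j)$ equals $1$ at one of them and $0$ at
the others. This is a two-valued affine function on $J$, and it gives a Fano
system.
\end{proof}

\section{Cohomological dimension of $C_r$ fields}

Following \cite{KM}, we use a reduced norm for the first two slots of a symbol.

\begin{prop}\label{criterion}
Let $F$ be a $C_r$ field with $r\ge2$. If $\F_p^k$ contains an admissible set
with more than $p^{r-2}$ elements, then $\cd_pF\le k+1$.
\end{prop}

\begin{proof}
By \S\ref{special.ssec}, we may assume that $F$ is $p$-special, and it suffices
to show that every symbol $\{a_1,a_2,c_1,\dots,c_k\}$ vanishes in
$k_{k+2}(F)$. We may assume that $a:=\{a_1,a_2\}$ is nonzero. By the
Merkurjev--Suslin theorem, the symbol algebra $A=(a_1,a_2)$ of degree $p$ is
then a division algebra. For $x\in A^\times$, the element $\Nrd(x)$ is a norm
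from a maximal subfield of $A$, and $a$ vanishes over that subfield. So
$a\cdot\{\Nrd(x)\}=0$ by the projection formula.

Let $I$ be the given admissible set. The form $\sum_{i\in I}c^i\Nrd(x_i)$ on
$A^I$ has degree $p$ and $p^2|I|>p^r$ variables, so it has a nontrivial zero.
The elements $y_i=\Nrd(x_i)$ are not all zero, and Corollary \ref{split} gives
$a\cdot\{c_1,\dots,c_k\}=0$.
\end{proof}

Only forms of degree $p$ over a $p$-special closure were used. So the results
of this section also hold under a weaker hypothesis: over each finite extension
of $F$, each form of degree $p$ in more than $p^r$ variables has a nontrivial
zero in some extension of degree prime to $p$.

\subsection{Large primes}

\begin{thm}\label{main}
For every $\eps>0$ there is a $p_0$ such that, for every prime $p\ge p_0$,
every $r\ge3$, and every $C_r$ field $F$,
\[
\cd_pF\le(1+\eps)(r-2)\ln p .
\]
\end{thm}

\begin{proof}
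Fix $0<\delta<1/2$ with $(1+\delta)/(1-2\delta)\le1+\eps/2$. By Stirling's
formula there is a $q\ge2$ with $q^q/q!\ge e^{(1-\delta)q}$. Choose $D\ge2$
with $q\ln2\le\delta D$. Suppose that $p$ is an odd prime with $p\ge q$ and
$D\ln q\le\delta\ln p$. For every $n\ge1$ we then have $(D-1)h\le D+\delta n$
in Proposition \ref{sums}. That proposition therefore gives an admissible set
$I\subseteq\F_p^k$ with
\[
k\le(1+\delta)qn+qD,\qquad \ln|I|\ge(1-2\delta)qn-q\ln(2D).
\]
Let $n$ be the least integer such that $(1-2\delta)qn>(r-2)\ln p+q\ln(2D)$.
Then $|I|>p^{r-2}$, and Proposition \ref{criterion} gives
\[
\cd_pF\le k+1\le\frac{1+\delta}{1-2\delta}\,(r-2)\ln p+B,
\]
where
\[
B=\frac{1+\delta}{1-2\delta}\,q\ln(2D)+(1+\delta)q+qD+1
\]
depends only on $\eps$. Since $r\ge3$, it suffices to take $p$ so large that
also $B\le(\eps/2)\ln p$.
\end{proof}

\subsection{All odd primes}

\begin{thm}\label{allp}
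Let $p$ be an odd prime and let $F$ be a $C_r$ field with $r\ge2$. If $u,v\ge0$
are integers with $9^u2^v>p^{r-2}$, then $\cd_pF\le3u+v+1$. In particular,
\[
\cd_pF\le\bigl\lceil\tfrac32(r-2)\log_3p\bigr\rceil+2 .
\]
\end{thm}

\begin{proof}
Apply Proposition \ref{criterion} to the product of $u$ copies of the set in
Example \ref{nine} and $v$ copies of $\{0,1\}$. For the second claim, write
$k=\lceil\frac32(r-2)\log_3p\rceil+1$ as $3u+v$ with $0\le v\le2$. Then
$9^u2^v>9^{(k-1)/3}\ge p^{r-2}$.
\end{proof}

For example, a $C_3$ field has $\cd_p\le7$ for $p=67$, $71$, $73$, and $79$,
whereas \eqref{KM.bound} gives $8$.

\subsubsection*{The prime $3$}
For $p=3$, the reduced norm can be replaced by the norm of a first Tits
construction Albert algebra. This cubic form in $27$ variables splits the
corresponding symbol $a=\{a_1,a_2,a_3\}$, and its nonzero values $y$ satisfy
$a\cdot\{y\}=0$ \cite[Lemma~1.4, Ex.~1.7]{KM}. For $r\ge3$, the same proof
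shows that $\cd_3F\le3u+v+2$ whenever $9^u2^v>3^{r-3}$. The slope in $r$ is
$3/2$, in place of $\log_23$.

\section{The limit of the method}\label{limit.sec}

The sets in the proof of Theorem \ref{main} give, by Corollary \ref{split},
diagonal forms in $e^{(1-o(1))k}$ variables that split $\{c_1,\dots,c_k\}$, as
$p$ and $k$ tend to infinity. To answer Serre's question in this way, one would
need the number of variables to grow with $p$ for fixed $k$. We now show that
it cannot, even if admissibility is not required.

Following Zakharov \cite{Zakharov}, call $I\subseteq\F_p^k$ \emph{$p$-hollow}
if the only $\alpha\in\Z_{\ge0}^I$ with $\sum\alpha_i=p$ and
$\sum\alpha_i\,i=0$ are those having one entry equal to $p$. A $p$-hollow set
has at most $\binom{2k-1}k+1$ elements \cite[Prop.~1.3]{Zakharov}. The proof
below divides a logarithmic differential by $p$ and applies the Cartier
operator. This is in the spirit of the description of $K^M_*/p$ in mixed
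characteristic by Bloch and Kato \cite{BK}.

\begin{thm}\label{limit}
Let $k\ge1$, let $c_1,\dots,c_k$ be indeterminates, and let $I\subset\Z^k$ be
finite. Suppose that the form $\varphi=\sum_{i\in I}c^iz_i^p$ over $\Q(c)$
splits $\{c_1,\dots,c_k\}$. Then $I$ maps bijectively onto a $p$-hollow subset
of $\F_p^k$. In particular,
\[
|I|\le\binom{2k-1}k+1<4^k .
\]
\end{thm}

\begin{proof}
We may assume that $|I|\ge2$. The symbol is nonzero over $\Q(c)$, as one sees
by taking iterated residues. So $\varphi$ is anisotropic over $\Q(c)$, and the
elements of $I$ are distinct modulo $p$. After renumbering the $c_j$, the first
coordinate is not constant modulo $p$ on $I$.

Put $R=\Z[c^{\pm1},z^{\pm1}]$ and $y_i=c^iz_i^p$. The reduction of $\varphi$ is
irreducible in $R/p$. Indeed, it is the $p$-th power of the linear form
$\Lambda=\sum c^{i/p}z_i$. A proper factor over $\F_p(c)$ would be proportional
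to $\Lambda^j$ with $0<j<p$. But for $i'\ne i$, the coefficients of
$z_i^{j-1}z_{i'}$ and $z_i^j$ in $\Lambda^j$ have ratio $jc^{(i'-i)/p}$, which
is not in $\F_p(c)$.

The localization $\OO$ of $R/(\varphi)$ at the prime ideal $(p)$ is thus a
discrete valuation ring with uniformizer $p$. Let $L$ be its fraction field and
$\kappa$ its residue field. A nonzero element of $\F_p[c^{\pm1}][z]$ of degree
less than $p$ in each $z_i$ remains nonzero in $\kappa$. In particular $L$
contains $\Q(c)$, and $\varphi$ is isotropic over $L$. By hypothesis,
$\{c_1,\dots,c_k\}\in pK^M_k(L)$.

Put $\theta=c_1\,\partial\varphi/\partial c_1$. By our choice of the first
coordinate, $\theta$ is not a multiple of $\varphi$ modulo $p$, so it is a unit
of $\OO$. Hence $\Omega^1_{\OO/\Z}$ is free on $\dlog c_2,\dots,\dlog c_k$ and
the $\dlog z_i$, and these forms reduce to a basis of $\Omega^1_\kappa$. Write
\[
\omega'=\dlog c_2\wedge\dots\wedge\dlog c_k,\qquad
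\omega=\dlog c_1\wedge\omega'.
\]
The relation $d\varphi\wedge\omega'=0$ in $\Omega^k_{\OO/\Z}$ reads
\[
\omega=p\,\eta,\qquad\text{where }\
\eta=-\sum_{i\in I}\frac{y_i}{\theta}\,\dlog z_i\wedge\omega' .
\]
Since $\dlog p=0$, the image of $\dlog\colon K^M_k(L)\to\Omega^k_{L/\Q}$ is
generated by the forms $\dlog u_1\wedge\dots\wedge\dlog u_k$ with
$u_j\in\OO^\times$. As the symbol is divisible by $p$, the form $\eta$ lies in
this image. Its reduction $\bar\eta\in\Omega^k_\kappa$ is therefore fixed by
the Cartier operator $C$.

We compute $C\bar\eta$ on the torus $\operatorname{Spec}R/p$. There we have
$\dlog\varphi\wedge\omega'=(\theta/\varphi)\,\omega$. So the closed form
\[
\Theta=\sum_{i\in I}\frac{y_i}{\varphi}\,\dlog z_i\wedge\omega
=\frac1{\varphi^p}\sum_{i\in I}y_i\varphi^{p-1}\dlog z_i\wedge\omega
\]
has a logarithmic pole along $\varphi=0$, with residue $\bar\eta$. The operator
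$C$ sends $c^{\,b}z^{p\alpha}\dlog z_i\wedge\omega$ to
$c^{\,b/p}z^{\alpha}\dlog z_i\wedge\omega$ if $b\in p\Z^k$, and to zero
otherwise. Expanding $y_i\varphi^{p-1}$, we find
\[
C\Theta=\sum_{i\in I}\frac{g_i}{\varphi}\,\dlog z_i\wedge\omega,\qquad
g_i=\sum_\alpha\frac{(p-1)!\,\alpha_i}{\prod_{l\in I}\alpha_l!}\;
c^{\,(\sum_l\alpha_ll)/p}\,z^\alpha .
\]
Here $\alpha\in\Z_{\ge0}^I$ runs over the vectors with $\alpha_i\ge1$,
$\sum\alpha_l=p$, and $\sum\alpha_l\,l\in p\Z^k$. The numerical coefficients
are multinomial coefficients of order $p-1$, so they are nonzero in $\F_p$.

The Cartier operator commutes with the residue along $\varphi=0$, as one checks
on monomials in the $p$-basis $\varphi,c_2,\dots,c_k,(z_i)$ of the local ring
of this divisor. So $C\bar\eta=\bar\eta$ says that $g_i=y_i$ in $\kappa$ for
every $i$. The term of $g_i$ with $\alpha_i=p$ is exactly $y_i$. The other
terms involve distinct monomials $z^\alpha$, of degree less than $p$ in each
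variable. Their sum can vanish in $\kappa$ only if there are no such terms. As
this holds for every $i$, the image of $I$ in $\F_p^k$ is $p$-hollow.
\end{proof}

Consequently, any set $I\subseteq\F_p^k$ for which the conclusion of Corollary
\ref{split} holds has fewer than $4^k$ elements. No choice of $I$ in the proof
of Proposition \ref{criterion} can give a bound below $(r-2)\log_4p+1$.

\end{document}
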